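\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\ch}{\mathfrak e}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathscr D}
\newcommand{\oD}{\overline{\mathscr D}}
\newcommand{\Ent}{\mathscr S}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Vlasov--Maxwell--Landau system for fermions]{Global weak solutions of the Vlasov--Maxwell--Landau system for fermions}
\author{Claude}
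\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spatially inhomogeneous Landau--Fermi--Dirac equation in $\R^3$, alone or coupled to Maxwell's equations, for every soft potential $-3\le\gamma<0$. For all initial data that obey the Pauli bound and have finite mass, energy, and second spatial moment, we construct a global solution in the sense of distributions, with no renormalization or defect measure. The known obstruction is that the diffusion vanishes on saturated states. We remove it by showing that the entropy dissipation, written in terms of quantum-weighted moments, controls a weighted total variation in velocity however close the distribution is to saturation. We also prove that the solutions satisfy $0<f<1$ almost everywhere at positive times, unless the initial datum is a Fermi ball at almost every point of space.
\end{abstract}

\maketitle
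\tableofcontents

\section{Introduction}

The Landau equation describes a gas whose particles undergo many small deflections. With the Coulomb kernel, and coupled to Maxwell's equations, it is the standard kinetic model of a collisional plasma. In a dense or cold plasma the electrons are degenerate, and collisions must respect the exclusion principle. This leads to the Landau--Fermi--Dirac operator; see \cite{GPTW25} for its derivation from the quantum Boltzmann operator.

For classical statistics, global smooth solutions are known near equilibrium \cite{Dua14,Guo02} and in the spatially homogeneous case \cite{GS25}. For general inhomogeneous data, the available global solutions are renormalized and satisfy the equation up to a defect measure \cite{AV04,Lio94a,Vil96}. A similar theory for the Vlasov--Maxwell--Boltzmann system with long-range interactions is given in \cite{AS13}. Without collisions, global weak solutions of the Vlasov--Maxwell system were constructed by DiPerna and Lions \cite{DL89}.

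For fermions, the Pauli bound gives a meaning to the collision operator without renormalization, and the Boltzmann--Fermi--Dirac equation has global weak solutions \cite{Dol94,Lio94b,Lu08}. Recent results on BGK and Fokker--Planck models can be found in \cite{CHS26,Hyu26,Tos26}. The homogeneous Landau--Fermi--Dirac equation was solved for hard, moderately soft, and Coulomb potentials in \cite{Bag04}, \cite{ABDL22}, and \cite{GGZ22}, respectively. Its equilibria and entropy dissipation were studied in \cite{ABDL21,BL04}. In the inhomogeneous Coulomb case without fields, Golding and Henderson \cite{GH26} recently obtained global smooth solutions.

The work closest to ours is that of Sampaio \cite{Sam24}, also without fields. He constructed global weak solutions for the Coulomb potential $\gamma=-3$ when $f_0\le1-\delta$ for some $\delta>0$. For general data, and for $-3<\gamma<-2$, he obtained solutions only of the modified equation
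\begin{equation}\label{eq:sam}
\pa_tf+p\cdot\nabla_xf=\one_{\mathcal S}(t,x)\,Q(f),
\end{equation}
where the set $\mathcal S$ is produced by the construction. The difficulty is saturation. The operator $Q$ contains $f(1-f)$, so passing to the limit requires strong compactness. However, the diffusion that should provide this compactness vanishes when $f$ takes only the values $0$ and $1$. Existence for the original equation was left open in these cases, as was the question whether saturation can really develop when $\gamma>-3$.

\subsection{Vlasov--Maxwell--Landau system for fermions}

We treat both questions for all soft potentials, and we allow a self-consistent electromagnetic field. For $t\ge0$ and $(x,p)\in\R^3\times\R^3$, consider
\begin{equation}\label{eq:main}
\begin{gathered}
\pa_tf+p\cdot\nabla_xf+\ch(E+p\times B)\cdot\nabla_pf=Q(f),\\
\pa_tE-\nabla_x\times B=-\ch j,\quad \pa_tB+\nabla_x\times E=0,\quad
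\nabla_x\cdot E=\ch\rho,\quad\nabla_x\cdot B=0,
\end{gathered}
\end{equation}
where $\rho=\int f\rd p$, $j=\int pf\rd p$, and $\ch\in\R$ is the charge. The choice $\ch=0$, $E=B=0$ gives the Landau--Fermi--Dirac equation. We write
\[
F:=f(1-f),\quad f_*:=f(p_*),\quad z:=p-p_*,\quad a_0(z):=|z|^2\mathbb I-z\otimes z,
\]
and set $a:=|z|^\gamma a_0$ and $b:=\nabla\cdot a=-2|z|^\gamma z$. Throughout, $-3\le\gamma<0$. The collision operator is
\begin{equation}\label{eq:Q}
Q(f)=\nabla_p\cdot\int a(z)\big(F_*\nabla f-F\nabla f_*\big)\rd p_*
=\nabla_p^2:\big(f\,a*F\big)-\nabla_p\cdot\big(f\,b*F+F\,b*f\big).
\end{equation}
The quantum parameter has been set to one by rescaling $f$, $t$, $x$, the fields, and the charge. The last expression in \eqref{eq:Q} is a distribution whenever $0\le f\le1$ and the kinetic energy is finite.

We call $(f,E,B)$ a \emph{global weak solution} if:
\begin{itemize}
\item $0\le f\le1$ and $(1+|x|^2+|p|^2)f\in L^\infty_\loc([0,\infty);L^1(\R^6))$;
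\item $f$ is weakly-$*$ continuous in time with values in $L^\infty$, the fields are weakly continuous with values in $L^2$, and the initial data are attained;
\item \eqref{eq:main} holds in the sense of distributions.
\end{itemize}
The equilibria of interest are the Fermi--Dirac distributions and the \emph{Fermi balls},
\begin{equation}\label{eq:equil}
\Big(1+e^{\frac{|p-u|^2}{2\Theta}+\theta}\Big)^{-1}\quad(\Theta>0,\ \theta\in\R),
\qquad \one_{\{|p-u|<r\}}\quad(0\le r<\infty).
\end{equation}
In particular, the zero function counts as a Fermi ball.

\subsection{Main results}

The entropy is
\[
\Ent[f]:=\iint s(f)\rd x\rd p,\qquad s(r):=-r\ln r-(1-r)\ln(1-r)\ge0 .
\]
Its dissipation needs some care on saturated states. Let $\X$ be the set of measurable $f:\R^3_p\to[0,1]$ with the metrizable topology of $L^1_\loc$, and let $\BB_R$ be the open ball of radius $R$ centered at the origin. As in \cite{Sam24}, we use the variable $\phi:=2\arcsin\sqrt f$. We call $f$ \emph{regular} if $\phi\in H^1_\loc$; in that case $\nabla f=\sqrt F\,\nabla\phi$. For any $f\in\X$,
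\[
q[f]:=z\times\big(\sqrt{F_*}\,\nabla\phi-\sqrt F\,\nabla\phi_*\big)
\]
is a distribution on $\R^6$. For $R\ge1$, we set
\[
\D_R(f):=\frac12\iint_{\BB_R\times\BB_R}(|z|^2+R^{-2})^{\gamma/2}\,|q[f]|^2\rd p\rd p_*,
\]
with the value $+\infty$ if $q[f]\notin L^2(\BB_R\times\BB_R)$. This quantity increases with $R$, and $\D:=\sup_R\D_R$ is the usual entropy dissipation. Since $\D$ vanishes on \emph{every} characteristic function, we work instead with the relaxed dissipation
\begin{equation}\label{eq:relax}
\oD(f):=\sup_{R\ge1}\oD_R(f),\qquad
\oD_R(f):=\inf\Big\{\liminf_{n\to\infty}\D_R(f_n):\ f_n\text{ regular},\ f_n\to f\text{ in }\X\Big\}.
\end{equation}
One has $\oD\ge\D$, with equality on regular functions; see Section \ref{ssec:pre}.

\begin{theorem}\label{thm:main}
Let $-3\le\gamma<0$ and $\ch\in\R$. Assume that
\[
0\le f_0\le1,\quad(1+|x|^2+|p|^2)f_0\in L^1(\R^6),\quad E_0,B_0\in L^2(\R^3),\quad
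\nabla\cdot E_0=\ch\rho_0,\quad\nabla\cdot B_0=0 .
\]
Then \eqref{eq:main} has a global weak solution with these data. It conserves mass and satisfies, for every $t\ge0$,
\begin{gather}
\iint|p|^2f(t)\rd x\rd p+\|(E,B)(t)\|_{L^2}^2\le\iint|p|^2f_0\rd x\rd p+\|(E_0,B_0)\|_{L^2}^2,\label{eq:energy}\\
\Ent[f(t)]\ge\Ent[f_0]+\int_0^t\!\!\int\oD(f)\rd x\rd\tau.\label{eq:entropy}
\end{gather}

Moreover, there is a time $t_*\in[0,\infty]$ such that
\[
0<f<1\quad\text{almost everywhere in }(t_*,\infty)\times\R^3\times\R^3 .
\]
For almost every $(t,x)$, the function $f(t,x,\cdot)$ is regular if $t>t_*$ and is a Fermi ball if $t<t_*$. Finally, $t_*=0$ unless $f_0(x,\cdot)$ is a Fermi ball for almost every $x$.
\end{theorem}

Thus the indicator in \eqref{eq:sam} can be removed, and the solutions constructed here do not saturate on any set of positive measure once their entropy is positive. To our knowledge, the existence statement is new for $-3<\gamma<0$ even when $\ch=0$ and $f_0\le1-\delta$. When $\ch\ne0$, it is new for the Coulomb potential as well. The proof rests on the following functional result.

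\begin{theorem}\label{thm:diss}
Let $f\in\X$ satisfy $\oD(f)<\infty$.
\begin{enumerate}
\item For every $R\ge1$ there is a straight line $\ell$ such that $f\in BV_\loc(\BB_R\setminus\ell)$ and
\[
\Big(\int_{\BB_R\setminus\ell}\dist(p,\ell)\rd|\nabla f|\Big)^2\le C\Big(R^{-\gamma}\,\oD(f)+\|f\|_{L^1(\BB_{2R})}^2\Big),
\]
where $C$ is an absolute constant.
\item Either $f$ is a characteristic function, or $f$ is regular.
\item If $f\in L^1$, then $\oD(f)=0$ if and only if $f$ is one of the functions \eqref{eq:equil}.
\end{enumerate}
\end{theorem}

Part (3) gives the same list of equilibria that Lu \cite{Lu01} found for the Boltzmann--Fermi--Dirac equation.

\begin{remark}
Let $\ch=0$ and $f_0=\one_{\mathcal O}$. As observed in \cite{Sam24}, the free flow $\one_{\mathcal O}(x-tp,p)$ is a weak solution with $\Ent=\D=0$, and such solutions have no strong compactness. Unless almost every velocity section of $\mathcal O$ is a ball or a null set, Theorem \ref{thm:main} gives a second solution with the same datum, and the free flow violates \eqref{eq:entropy}; see Step 3 in Section \ref{sec:desat}.
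\end{remark}

\begin{remark}
The assumption $\gamma<0$ lets the kinetic energy control the tail of $a*F$, and our proof does not cover $\gamma\ge0$. We do not claim uniqueness, equality in \eqref{eq:energy}, or a uniform bound of the form $f\le1-\delta$.
\end{remark}

The starting point is an idea of Choi, Hwang, and Hyun \cite{CHH26}. For Maxwellian molecules and under a radial ansatz, they reduce the quantum Landau operator to $\rho\nabla_p\cdot\{\Theta\nabla_pf+(p-u)F\}$. Here $u$ is the mean of the quantum weight $F$, and $3\rho\Theta=\int|p-u|^2F\rd p$. They study this model near equilibrium. Its usefulness far from equilibrium comes from the fact that its entropy dissipation equals
\[
\frac13\int|p-u|^2F\rd p\int\frac{|\nabla f|^2}{F}\rd p-3\rho^2\ \ge\ \frac13\Big(\int|p-u||\nabla f|\rd p\Big)^2-3\rho^2 .
\]
The degenerate weight $F$ cancels, much as in the Modica--Mortola bound for phase transitions \cite{MM77}. We show that the cancellation survives for the full Landau operator, without symmetry, once $\Theta$ is replaced by a localized quantum-weighted covariance matrix. The classical counterpart of this computation is due to Desvillettes and Villani \cite{DV00,Vil98}.

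Combined with velocity averaging, as in \cite{DL89,Lio94a}, this estimate gives strong compactness. Desaturation needs a separate argument, because the coefficients are unbounded, degenerate, and merely measurable in $(t,x)$. A logarithmic estimate shows that $\one_{\{0<f<1\}}$ is independent of $p$. The same estimate bounds its derivative along every straight line from below by a locally integrable function. Since it takes only two values, it must then be nondecreasing along all these lines.

\subsection{Organization of the paper}

Section \ref{sec:diss} proves Theorem \ref{thm:diss}. Section \ref{sec:reg} introduces a regularized system and its uniform bounds. We pass to the limit in Section \ref{sec:exist} and prove desaturation in Section \ref{sec:desat}. The regularized solutions are constructed in Appendix \ref{app:con}, and the averaging lemma is proved in Appendix \ref{app:avg}.

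\section{Entropy dissipation and structural properties}\label{sec:diss}

In this section, all functions depend on $p$ only. We fix $\chi\in C_c^\infty(\BB_2;[0,1])$ with $\chi=1$ on $\BB_1$, and write $\chi_R:=\chi(\cdot/R)$.

\subsection{Preliminaries}\label{ssec:pre}

Regular functions are dense in $\X$, as one sees by mollifying $\phi$. By a diagonal argument, the infimum in \eqref{eq:relax} is attained and $\oD_R$ is lower semicontinuous. Hence $\oD$ is lower semicontinuous, and in particular Borel measurable. If $f_n\to f$ in $\X$, then $q[f_n]\to q[f]$ in distributions, so $\D_R$ is also lower semicontinuous. This gives $\D\le\oD$. For regular $f$, the constant sequence gives equality.

For every $f\in\X$ and every line $\ell$, we have
\begin{equation}\label{eq:tube}
\int_{\BB_R}F\dist(p,\ell)^2\rd p\ge\frac1{8\pi R}\Big(\int_{\BB_R}F\rd p\Big)^2 .
\end{equation}
Indeed, the points of $\BB_R$ within distance $r$ of $\ell$ have measure at most $2\pi Rr^2$. If $2\pi Rr^2=\frac12\int_{\BB_R}F$, then at least half of the integral of $F$ lies outside this tube.

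\subsection{Quantum-weighted moments}

For regular $f$ and $R\ge1$, we define
\[
\mathcal M_R(f):=\frac12\iint\chi_R\chi_{R*}|q[f]|^2\rd p\rd p_*,\qquad
\mathcal N_R(f):=\iint\chi_R\chi_{R*}\,\nabla f\cdot a_0(z)\nabla f_*\rd p\rd p_* .
\]
Since $\gamma<0$,
\begin{equation}\label{eq:MD}
\mathcal M_R(f)\le(5R)^{-\gamma}\D_{2R}(f).
\end{equation}
Integrating by parts in both variables and using the homogeneity of $a_0$, we get
\begin{equation}\label{eq:N}
\mathcal N_R(f)=\iint k\Big(\frac pR,\frac{p_*}R\Big)ff_*\rd p\rd p_*,\qquad
k:=\sum_{i,j}\pa_{p_i}\pa_{p_{*j}}\big(\chi\chi_*a_{0,ij}\big).
\end{equation}
The function $k$ is bounded and supported in $\BB_2\times\BB_2$. It equals $6$ on $\BB_1\times\BB_1$, because $\nabla\cdot a_0=-2z$.

Let $\tilde\rho:=\int\chi_RF\rd p$. If $\tilde\rho=0$, then $\chi_R\nabla f=0$ and $\mathcal N_R(f)=0$. Otherwise, we set
\[
u:=\frac1{\tilde\rho}\int p\,\chi_RF\rd p,\qquad \mathbb P:=\int(p-u)\otimes(p-u)\,\chi_RF\rd p .
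\]
Note that $|u|\le2R$. Let $\lambda_1\ge\lambda_2\ge\lambda_3>0$ be the eigenvalues of $\mathbb P$, with orthonormal eigenvectors $e_i$, and let
\[
I_i:=\int\chi_R(e_i\cdot\nabla\phi)^2\rd p .
\]

\begin{lemma}\label{lem:id}
If $f$ is regular and $\tilde\rho>0$, then
\begin{equation}\label{eq:id}
\mathcal M_R(f)+\mathcal N_R(f)=\tilde\rho\int\chi_R|(p-u)\times\nabla\phi|^2\rd p+\sum_{i\ne j}\lambda_jI_i
\ge(\lambda_2+\lambda_3)\int\chi_R|\nabla\phi|^2\rd p .
\end{equation}
\end{lemma}

\begin{proof}
Since $(z\times X)\cdot(z\times Y)=X\cdot a_0(z)Y$, we have
\[
|q[f]|^2=F_*|z\times\nabla\phi|^2+F|z\times\nabla\phi_*|^2-2\nabla f\cdot a_0(z)\nabla f_* .
\]
By symmetry, the left-hand side of \eqref{eq:id} equals $\iint\chi_R\chi_{R*}F_*|z\times\nabla\phi|^2$. Write $z=(p-u)-(p_*-u)$. The cross term integrates to zero in $p_*$ by the choice of $u$, so
\[
\int\chi_{R*}F_*|z\times\nabla\phi|^2\rd p_*=\tilde\rho\,|(p-u)\times\nabla\phi|^2+\sum_j\lambda_j|e_j\times\nabla\phi|^2 .
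\]
The identity follows from $|e_j\times\nabla\phi|^2=\sum_{i\ne j}(e_i\cdot\nabla\phi)^2$. The inequality follows from $\sum_{j\ne i}\lambda_j\ge\lambda_2+\lambda_3$.
\end{proof}

\subsection{Velocity regularity}

The factor $\lambda_2+\lambda_3$ in \eqref{eq:id} degenerates near saturation. It is, however, exactly the factor that the Cauchy--Schwarz inequality requires.

\begin{lemma}\label{lem:BV}
Let $f$ be regular and $R\ge1$. There is a line $\ell$ meeting $\overline{\BB_{2R}}$ such that
\begin{equation}\label{eq:BV}
\Big(\int_{\BB_R}\dist(p,\ell)|\nabla f|\rd p\Big)^2\le(5R)^{-\gamma}\D_{2R}(f)+C\|f\|_{L^1(\BB_{2R})}^2 .
\end{equation}
Moreover, for $|h|\le1$,
\begin{equation}\label{eq:transl}
\int_{\BB_R}|f(p+h)-f(p)|\rd p\le C_R|h|^{2/3}\big(1+\D_{2R+2}(f)\big)^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
If $\tilde\rho=0$, any line through the origin will do. Otherwise, take $\ell:=u+\R e_1$. Then
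\begin{equation}\label{eq:l23}
\int\chi_RF\dist(p,\ell)^2\rd p=\lambda_2+\lambda_3 .
\end{equation}
Since $|\nabla f|=\sqrt F|\nabla\phi|$, Lemma \ref{lem:id} gives
\[
\Big(\int\chi_R\dist(p,\ell)|\nabla f|\rd p\Big)^2\le(\lambda_2+\lambda_3)\int\chi_R|\nabla\phi|^2\rd p\le\mathcal M_R(f)+\mathcal N_R(f).
\]
Together with \eqref{eq:MD} and \eqref{eq:N}, this proves \eqref{eq:BV}.

Now apply \eqref{eq:BV} with radius $R+1$. Put $A:=(1+\D_{2R+2}(f))^{1/2}$ and $r:=2(|h|A)^{1/3}\ge2|h|$, where $h\ne0$. The points of $\BB_R$ with $\dist(p,\ell)\le r$ contribute at most $2\pi Rr^2$ to \eqref{eq:transl}. For the other points, the segment $[p,p+h]$ stays in $\BB_{R+1}$ at distance at least $r/2$ from $\ell$. They therefore contribute at most $C_R|h|A/r$. Both terms are bounded by $C_R(|h|A)^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diss} (1) and (2)]
Choose regular $f_n\to f$ with $\D_{2R}(f_n)\to\oD_{2R}(f)$. Along a subsequence, the lines $\ell_n$ of Lemma \ref{lem:BV} converge to a line $\ell$. On every open set $U\Subset\BB_R\setminus\ell$, the ratio $\dist(\cdot,\ell_n)/\dist(\cdot,\ell)$ tends uniformly to $1$. We pass to the limit in \eqref{eq:BV} on $U$ by lower semicontinuity of the weighted total variation. Exhausting $\BB_R\setminus\ell$ by such sets proves (1).

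If $f$ is not a characteristic function, then $\int_{\BB_R}F>0$ for all large $R$. By \eqref{eq:tube} and \eqref{eq:l23}, the quantity $\lambda_2+\lambda_3$ associated with $f_n$ is bounded below for large $n$. Hence $\nabla\phi_n$ is bounded in $L^2(\BB_R)$ by \eqref{eq:id}, which proves (2).
\end{proof}

\subsection{Local equilibria}

We next show that small dissipation forces the flux of the reduced operator of \cite{CHH26} to be small, even when the temperature tends to zero.

\begin{proof}[Proof of Theorem \ref{thm:diss} (3)]
A Fermi--Dirac distribution is regular and satisfies $\nabla\phi=-\sqrt F(p-u)/\Theta$, so $q[f]=0$. Fermi balls are limits of such distributions. Thus $\oD$ vanishes on \eqref{eq:equil}.

Conversely, let $\oD(f)=0$ and $0<\rho:=\int f<\infty$. By \eqref{eq:MD}, there are regular $f_n$ with
\[
\|f_n-f\|_{L^1(\BB_{2n})}+\mathcal M_n(f_n)\le\frac1n .
\]
By \eqref{eq:N}, we have $\mathcal N_n(f_n)\to6\rho^2$. In particular, for large $n$ the moments of $f_n$ with $R=n$ are defined. We denote them by $u_n$, $\mathbb P$, $\lambda_i$, $I_i$.

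\medskip\noindent
{\bf Step 1. Isotropy of the covariance.}
Since $|p-u_n||\nabla\chi_n|\le C\one_{\{n\le|p|\le2n\}}$, integration by parts gives
\begin{equation}\label{eq:ibp}
\int\chi_n\big(e\cdot(p-u_n)\big)(e\cdot\nabla f_n)\rd p=-\rho+o(1),
\end{equation}
uniformly over unit vectors $e$. By the Cauchy--Schwarz inequality, $\lambda_iI_i\ge\rho^2-o(1)$. On the other hand, \eqref{eq:id} yields
\[
\sum_{i\ne j}\frac{\lambda_j}{\lambda_i}\,\lambda_iI_i\le6\rho^2+o(1).
\]
As $r+r^{-1}\ge2$ with equality only at $r=1$, it follows that $\lambda_j/\lambda_i\to1$ and $\lambda_iI_i\to\rho^2$. Consequently,
\begin{equation}\label{eq:nine}
\tr\mathbb P\int\chi_n|\nabla\phi_n|^2\rd p\to9\rho^2 .
\end{equation}

\medskip\noindent
{\bf Step 2. Vanishing of the flux.}
Set $\Theta_n:=\tr\mathbb P/(3\rho)$ and $Z_n:=\nabla f_n+(p-u_n)F_n/\Theta_n$. The Cauchy--Schwarz inequality, \eqref{eq:ibp}, and \eqref{eq:nine} give
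\[
\Big(\int\chi_n|p-u_n||Z_n|\rd p\Big)^2\le\tr\mathbb P\int\chi_n\Big|\nabla\phi_n+\frac{p-u_n}{\Theta_n}\sqrt{F_n}\Big|^2\rd p\ \to\ 9\rho^2-18\rho^2+9\rho^2=0 .
\]
Similarly, $\int\chi_n|p-u_n||\nabla f_n|\le3\rho+o(1)$. If $u_n$ were unbounded, this would give $\nabla f=0$, contradicting $0<\rho<\infty$. We may therefore assume that $u_n\to u$ and $\Theta_n\to\Theta\in[0,\infty]$.

\medskip\noindent
{\bf Step 3. Identification of the limit.}
We have
\[
(p-u_n)\times\nabla f_n=(p-u_n)\times Z_n,\qquad(p-u_n)\cdot\nabla f_n\le(p-u_n)\cdot Z_n .
\]
In the limit, $(p-u)\times\nabla f=0$ and $(p-u)\cdot\nabla f\le0$ in distributions. Thus $f$ is a nonincreasing function of $r=|p-u|$.

If $\Theta=0$, then $\int\chi_n|p-u_n|^2F_n\to0$. Hence $F=0$, and $f$ is a Fermi ball. If $\Theta>0$, Step 2 gives $f'(r)=-rf(1-f)/\Theta$ for $r>0$. Since $f$ is not constant, $\Theta$ is finite and $f$ is a Fermi--Dirac distribution.
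\end{proof}

\section{Regularized system and uniform estimates}\label{sec:reg}

In this section, we regularize \eqref{eq:main} in a way that keeps the energy balance and the entropy structure.

\subsection{The regularized system}

For $0<\e\le1$, let $\eta_\e$ be an even mollifier in $x$, and set
\[
\omega_\e(z):=(|z|^2+\e^2)^{\gamma/2},\qquad
a_\e(p,p_*):=\chi(\e p)\chi(\e p_*)\,\omega_\e(z)\,a_0(z),\qquad
V_\e(p):=p\min\Big\{1,\frac2{\e|p|}\Big\}.
\]
Then $V_\e=\nabla\T_\e$ for a radial function $\T_\e$ that equals $|p|^2/2$ when $|p|\le2/\e$. It satisfies
\begin{equation}\label{eq:T}
\tfrac12|V_\e|^2\le\tfrac12|p||V_\e|\le\T_\e\le\tfrac12|p|^2,\qquad|p|\le1+\T_\e,\qquad\Delta\T_\e\le3 .
\end{equation}
With the initial data of Theorem \ref{thm:main}, we consider
\begin{equation}\label{eq:reg}
\begin{gathered}
\pa_tf+V_\e\cdot\nabla_xf+K\cdot\nabla_pf=\nabla_p\cdot(\bar a\nabla_pf-\bar bF)+\e\Delta_{x,p}f,\\
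\pa_tE-\nabla_x\times B=-\ch\,\eta_\e*j^\e,\qquad\pa_tB+\nabla_x\times E=0,
\end{gathered}
\end{equation}
where
\begin{equation}\label{eq:coef}
\begin{gathered}
\bar a:=\int a_\e F_*\rd p_*,\qquad\bar b:=-\int(\nabla_{p_*}\cdot a_\e)f_*\rd p_*,\\
K:=\ch\big(\eta_\e*E+V_\e\times(\eta_\e*B)\big),\qquad j^\e:=\int V_\e f\rd p .
\end{gathered}
\end{equation}
Note that $\nabla_p\cdot K=0$.

\begin{proposition}\label{prop:reg}
The system \eqref{eq:reg} has a solution $(f^\e,E^\e,B^\e)$ on $[0,1/\e]$ with
\[
f^\e\in L^2_tH^1(\R^6)\cap H^1_tH^{-1}(\R^6),\qquad0\le f^\e\le1,\qquad E^\e,B^\e\in C_tL^2 .
\]
It conserves mass, satisfies $\pa_t\rho^\e+\nabla_x\cdot j^\e=\e\Delta_x\rho^\e$, and $f^\e(t,x,\cdot)$ is regular for almost every $(t,x)$. Moreover, for $t\le T\le1/\e$,
\begin{gather}
\iint\T_\e f^\e(t)+\tfrac12\|(E^\e,B^\e)(t)\|_{L^2}^2\le\iint\tfrac12|p|^2f_0+\tfrac12\|(E_0,B_0)\|_{L^2}^2+3\e t\|f_0\|_{L^1},\label{eq:en-e}\\
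\iint|x|^2f^\e(t)\le C_T,\qquad
\Ent[f^\e(t)]\ge\Ent[f_0]+\int_0^t\!\!\int\D_{1/\e}(f^\e)\rd x\rd\tau,\label{eq:ent-e}
\end{gather}
where $C_T$ does not depend on $\e$.
\end{proposition}

The proof is given in Appendix \ref{app:con}.

\subsection{Uniform estimates}

Let $W:=1+|x|+|p|$. By Young's inequality,
\begin{equation}\label{eq:s}
0\le s(f)\le Cf^{15/16}\le C\big(fW^{1/2}+W^{-15/2}\big),
\end{equation}
and $W^{-15/2}\in L^1(\R^6)$. Proposition \ref{prop:reg} and \eqref{eq:T} therefore imply
\begin{equation}\label{eq:unif}
\sup_{t\le T}\iint Wf^\e(t)\rd x\rd p+\int_0^T\!\!\int\D_{1/\e}(f^\e)\rd x\rd t\le C_T .
\end{equation}
In particular, $f^\e(t)$ and $s(f^\e(t))$ have uniformly small tails in $L^1(\R^6)$. To estimate the coefficients, we set
\[
\mathcal E^\e(t,x):=\int\T_\e f^\e\rd p,\qquad
H^\e:=(1+\mathcal E^\e)^{1+\gamma/5}+|\eta_\e*E^\e|+|\eta_\e*B^\e| .
\]
By \eqref{eq:en-e}, the family $H^\e$ is bounded in $L^m_\loc$ in $(t,x)$, where $m:=\min\{2,5/(5+\gamma)\}>1$.

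\begin{lemma}\label{lem:coef}
For $R\ge1$, $\e\le1/R$, and $|p|<R$, the coefficients associated with $f^\e$ satisfy
\[
|\bar a|+|\nabla_p\cdot\bar a|+|\bar b|+|\nabla_p\cdot\bar b|\le C_R(1+\mathcal E^\e)^{1+\gamma/5}.
\]
\end{lemma}

\begin{proof}
In this range $\chi(\e p)=1$. Since $a_0(z)z=0$, we have
\begin{equation}\label{eq:ker}
\begin{gathered}
\nabla_p\cdot a_\e=-2\chi(\e p_*)\omega_\e z,\qquad
\nabla_{p_*}\cdot a_\e=2\chi(\e p_*)\omega_\e z+\e\omega_\e a_0(\nabla\chi)(\e p_*),\\
\nabla_p\cdot(\nabla_{p_*}\cdot a_\e)=2\chi(\e p_*)\nabla_z\cdot(\omega_\e z)-2\e\omega_\e z\cdot(\nabla\chi)(\e p_*).
\end{gathered}
\end{equation}
These kernels and $a_\e$ vanish for $|p_*|\ge2/\e$. Apart from the term containing $\nabla_z\cdot(\omega_\e z)$, they are bounded by $C(|z|^{\gamma+2}+|z|^{\gamma+1})$, which is locally integrable. For the remaining term, $\gamma\ge-3$ gives $0\le\nabla_z\cdot(\omega_\e z)\le3\omega_\e$. By the divergence theorem, its integral over $\{|z|\le L\}$ is at most $4\pi L^{3+\gamma}$.

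Since $f^\e\le1$, the region $|p_*|\le2R+1$ contributes at most $C_R$. For any $L\ge1$, the complementary region contributes at most
\[
C\int_{1\le|p_*|\le2/\e}|p_*|^{\gamma+2}f^\e_*\rd p_*\le C\big(L^{\gamma+5}+L^\gamma\mathcal E^\e\big).
\]
We conclude by taking $L^5=1+\mathcal E^\e$.
\end{proof}

\section{Strong compactness and global existence}\label{sec:exist}

In this section, we combine Lemma \ref{lem:BV} with velocity averaging and remove the regularization.

\subsection{Strong compactness}

We use the following variant of the averaging lemmas of \cite{DL89,DLM91,GLPS88}. Because it includes the viscous term, we prove it in Appendix \ref{app:avg}.

\begin{lemma}\label{lem:avg}
Let $g^\e$ be bounded in $(L^1\cap L^2)(\R_t\times\R^3_x\times\BB_R)$ for $0<\e\le1$. Suppose that on this set
\[
(\pa_t+p\cdot\nabla_x-\e\Delta_x)g^\e=\sum_{|\alpha|\le2}\pa_p^\alpha G_\alpha^\e,
\]
with $G^\e_\alpha$ bounded in $L^1$. Then $\int g^\e\psi\rd p$ is relatively compact in $L^1_\loc(\R^4)$ for every $\psi\in C_c^\infty(\BB_R)$.
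\end{lemma}

\begin{proposition}\label{prop:comp}
Along a sequence $\e\to0$, the functions $f^\e$ converge almost everywhere in $(0,\infty)\times\R^6$ to a function $f$. Moreover, for every $t\ge0$, we have $f^\e(t)\rightharpoonup f(t)$ weakly-$*$ in $L^\infty$ and $(E^\e,B^\e)(t)\rightharpoonup(E,B)(t)$ weakly in $L^2$. The limits are continuous in time in these topologies.
\end{proposition}

\begin{proof}
Fix $T,R\ge1$ and let $\e$ be small. For $|p|<R$, the kinetic equation reads
\begin{equation}\label{eq:div}
(\pa_t+p\cdot\nabla_x-\e\Delta_x)f^\e=\nabla_p^2:\big((\bar a+\e\mathbb I)f^\e\big)-\nabla_p\cdot\big(f^\e\,\nabla_p\cdot\bar a+F^\e\bar b+Kf^\e\big).
\end{equation}
By Lemma \ref{lem:coef} and the Pauli bound, the terms under the derivatives on the right, other than $Kf^\e$, are bounded by $C_R(f^\e+\mathcal E^\e)$. Both factors of $Kf^\e$ are bounded in $L^2(\R^3\times\BB_R)$. Hence all these terms are bounded in $L^\infty(0,T;L^1(\R^3\times\BB_R))$. After a cutoff in time, Lemma \ref{lem:avg} shows that $\int f^\e\psi\rd p$ is relatively compact in $L^1_\loc$ for every $\psi\in C_c^\infty(\R^3)$.

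Let $\psi_\delta$ be a mollifier in $p$ supported in $\BB_\delta$, with $\delta\le1$. For fixed $\delta$, the functions $\psi_\delta*f^\e$ are uniformly bounded and uniformly Lipschitz in $p$. For each $p$, they are relatively compact in $L^1_\loc$ in $(t,x)$. They are therefore relatively compact in $L^1((0,T)\times\BB_R\times\BB_R)$. On the other hand, when $1/\e\ge2R+2$, the estimates \eqref{eq:transl} and \eqref{eq:unif} give
\[
\|f^\e-\psi_\delta*f^\e\|_{L^1((0,T)\times\BB_R\times\BB_R)}\le C_R\,\delta^{2/3}\int_0^T\!\!\int_{\BB_R}\big(1+\D_{1/\e}(f^\e)\big)\rd x\rd t\le C_{R,T}\,\delta^{2/3}.
\]
Thus $f^\e$ is relatively compact in $L^1_\loc$, and a diagonal sequence converges almost everywhere.

By \eqref{eq:div}, the integrals of $f^\e(t)$ against a test function are uniformly Lipschitz in $t\in[0,T]$. The same holds for the fields, since $j^\e$ is bounded in $L^\infty(0,T;L^1)$. The remaining assertions follow from the Arzel\`a--Ascoli theorem.
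\end{proof}

\subsection{Global existence}

\begin{proof}[Proof of the existence part of Theorem \ref{thm:main}]
Let $(f,E,B)$ be the limit in Proposition \ref{prop:comp}. It takes the given initial values and satisfies $0\le f\le1$. Mass is conserved by \eqref{eq:unif}. The bound on the spatial moment and \eqref{eq:energy} follow by weak lower semicontinuity.

\medskip\noindent
{\bf Step 1. The kinetic equation.}
Let $\varphi$ be a test function supported in $\{|p|<R\}$. The force term converges because the mollified fields converge weakly in $L^2_\loc$, while $f^\e$ converges strongly. The viscous term tends to zero. The collision term is the integral in $(t,x,p,p_*)$ of
\[
f^\e F^\e_*\big\{a_\e:\nabla_p^2\varphi+(\nabla_p\cdot a_\e)\cdot\nabla_p\varphi\big\}-F^\e f^\e_*\,(\nabla_{p_*}\cdot a_\e)\cdot\nabla_p\varphi .
\]
By \eqref{eq:ker}, the three kernels converge for $z\ne0$ to $a$, $b$, and $-b$. They are dominated by $C(|z|^{\gamma+2}+|z|^{\gamma+1})$, so dominated convergence applies on $\{|p_*|\le L\}$. For $L\ge2R+1$, the region $|p_*|>L$ contributes at most $C_\varphi L^\gamma$ by \eqref{eq:en-e}, and the same bound holds for the limit. Letting $\e\to0$ and then $L\to\infty$, we obtain \eqref{eq:Q} tested against $\varphi$.

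\medskip\noindent
{\bf Step 2. Maxwell's equations.}
By \eqref{eq:T}, the velocities $|p|>L$ contribute at most $C_T/L$ to the $L^1$ norms of $\rho^\e$ and $j^\e$. Hence $\rho^\e\to\rho$ and $j^\e\to j$ in $L^1_\loc$, and the evolution equations for the fields pass to the limit. Also, $\nabla\cdot B^\e=0$ and
\[
\nabla\cdot E^\e-\ch\,\eta_\e*\rho^\e=\ch(\rho_0-\eta_\e*\rho_0)-\ch\,\e\int_0^t\Delta(\eta_\e*\rho^\e)\rd\tau\to0
\]
in distributions. This gives the two constraints.

\medskip\noindent
{\bf Step 3. The entropy inequality.}
For almost every $(t,x)$, the functions $f^\e(t,x,\cdot)$ are regular and converge to $f(t,x,\cdot)$ in $\X$. By \eqref{eq:relax},
\[
\oD(f)\le\liminf_{\e\to0}\D_{1/\e}(f^\e)\quad\text{for almost every }(t,x).
\]
Since $s$ is concave and the tails of $s(f^\e(t))$ are uniformly small, $\limsup\Ent[f^\e(t)]\le\Ent[f(t)]$ for every $t$. Fatou's lemma in \eqref{eq:ent-e} now gives \eqref{eq:entropy}.
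\end{proof}

\section{Desaturation}\label{sec:desat}

In this section, we prove the remaining assertions of Theorem \ref{thm:main}. Passing to a subsequence, we may assume that $H^\e\rightharpoonup H$ weakly in $L^m_\loc$.

\subsection{A logarithmic estimate}

For $0<\delta\le\frac12$, we define
\[
\beta_\delta(r):=\ln\Big(1+\frac{r(1-r)}\delta\Big),\qquad\Lambda_\delta:=\ln\Big(1+\frac1\delta\Big)\ge1 .
\]
On $[0,1]$, we have
\begin{equation}\label{eq:beta}
0\le\beta_\delta/\Lambda_\delta\le1,\qquad\beta_\delta(r)/\Lambda_\delta\to\one_{\{0<r<1\}}\quad\text{as }\delta\to0 .
\end{equation}

\begin{lemma}\label{lem:log}
Let $R\ge1$, $\e\le1/R$, and $0\le\varphi\in C_c^\infty((0,1/\e)\times\R^3\times\BB_R)$. Then, with integrals taken in $(t,x,p)$,
\begin{equation}\label{eq:log}
\begin{aligned}
\int\varphi\,\bar a\nabla_p\beta_\delta(f^\e)\cdot\nabla_p\beta_\delta(f^\e)
&\le-\int\beta_\delta(f^\e)(\pa_t+p\cdot\nabla_x+\e\Delta_x)\varphi\\
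&\quad+C_R\Lambda_\delta\sum_{|\alpha|\le2}\int H^\e|\pa_p^\alpha\varphi| .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We drop the indices on $\beta_\delta$ and $f^\e$. With $F(r)=r(1-r)$, we have
\[
\beta'=\frac{1-2r}{F+\delta},\qquad-\beta''=(\beta')^2+\frac2{F+\delta}.
\]
Thus $|F\beta'|\le1$ and $|F\beta''|\le2+(F+\delta)^{-1}$. It follows that $\Gamma(r):=\int_0^rF\beta''$ satisfies $|\Gamma|\le C\Lambda_\delta$ on $[0,1]$. Testing \eqref{eq:reg} with $\beta'(f)\varphi$, we obtain
\begin{align*}
-\int\varphi\beta''(f)\big(\bar a\nabla_pf\cdot\nabla_pf+\e|\nabla_{x,p}f|^2\big)
&=-\int\beta(f)(\pa_t+p\cdot\nabla_x+\e\Delta_x)\varphi\\
&\quad-\int\beta(f)\big\{K\cdot\nabla_p\varphi+\e\Delta_p\varphi+\nabla_p\cdot(\bar a\nabla_p\varphi)\big\}\\
&\quad-\int F\beta'(f)\,\bar b\cdot\nabla_p\varphi+\int\Gamma(f)\,\nabla_p\cdot(\varphi\bar b).
\end{align*}
We use $-\beta''\ge(\beta')^2$ on the left, and Lemma \ref{lem:coef} together with $|K|\le C_RH^\e$ on the last two lines.
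\end{proof}

\subsection{The unsaturated set}

\begin{proof}[Proof of the desaturation part of Theorem \ref{thm:main}]
We proceed in three steps.

\medskip\noindent
{\bf Step 1. Independence of the velocity.}
For a unit vector $\xi$, the quantity $|z\times\xi|$ is the distance from $p_*$ to the line $p+\R\xi$. Hence \eqref{eq:tube} gives, for $|p|<R$ and $\e\le1/R$,
\[
\bar a\,\xi\cdot\xi\ge(3R)^\gamma\int_{\BB_R}F^\e_*|z\times\xi|^2\rd p_*\ge c_R\Big(\int_{\BB_R}F^\e\rd p\Big)^2 .
\]
Let $\mathcal K\subset(0,\infty)\times\R^3$ be compact. We apply Lemma \ref{lem:log} with radius $R+1$ and with $\varphi=1$ on $\mathcal K\times\BB_R$. The Poincar\'e inequality in $\BB_R$ yields, for small $\e$,
\[
\int_{\mathcal K}\Big(\int_{\BB_R}F^\e\rd p\Big)^2\iint_{\BB_R\times\BB_R}\big|\beta_\delta(f^\e)-\beta_\delta(f^\e_*)\big|^2\rd p\rd p_*\rd x\rd t\le C_{R,\mathcal K}\Lambda_\delta .
\]
We let $\e\to0$, divide by $\Lambda_\delta^2$, and let $\delta\to0$. By \eqref{eq:beta} and bounded convergence,
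\[
\int_{\mathcal K}\Big(\int_{\BB_R}F\rd p\Big)^2\iint_{\BB_R\times\BB_R}\big|\one_{\{F>0\}}-\one_{\{F_*>0\}}\big|^2\rd p\rd p_*\rd x\rd t=0 .
\]
Since $R$ and $\mathcal K$ are arbitrary,
\begin{equation}\label{eq:Sigma}
\one_{\{0<f<1\}}=\one_\Sigma(t,x)\quad\text{almost everywhere},\qquad\Sigma:=\Big\{(t,x):\int F\rd p>0\Big\}.
\end{equation}

\medskip\noindent
{\bf Step 2. Monotonicity along lines.}
Fix $w\in\R^3$, and choose $0\le\psi\in C_c^\infty(\R^3)$ with $\int\psi=1$ and $\int p\psi=w$. In \eqref{eq:log}, take $\varphi=\zeta(t,x)\psi(p)$ with $\zeta\ge0$, and discard the nonnegative left-hand side. We let $\e\to0$, divide by $\Lambda_\delta$, and let $\delta\to0$. By \eqref{eq:beta} and \eqref{eq:Sigma},
\[
(\pa_t+w\cdot\nabla_x)\one_\Sigma\ge-C_\psi H\quad\text{in distributions on }(0,\infty)\times\R^3 .
\]
Since $H\in L^1_\loc$, for almost every $y$ the function
\[
t\mapsto\one_\Sigma(t,y+tw)+C_\psi\int_1^tH(\tau,y+\tau w)\rd\tau
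\]
is nondecreasing outside a null set of times. The integral is continuous in $t$. Hence the first term cannot drop from $1$ to $0$ between two sufficiently close times, and so it is itself nondecreasing. Therefore
\[
(\pa_t+w\cdot\nabla_x)\one_\Sigma\ge0\quad\text{for every }w\in\R^3 .
\]
Sending $w$ to infinity in opposite directions gives $\nabla_x\one_\Sigma=0$, and $w=0$ gives $\pa_t\one_\Sigma\ge0$. Thus, up to a null set, $\Sigma=(t_*,\infty)\times\R^3$ for some $t_*\in[0,\infty]$.

By \eqref{eq:Sigma}, we have $0<f<1$ almost everywhere for $t>t_*$. By \eqref{eq:entropy} and Theorem \ref{thm:diss} (2), $f(t,x,\cdot)$ is regular for almost every such $(t,x)$.

\medskip\noindent
{\bf Step 3. The case $t_*>0$.}
In this case $\Ent[f(t)]=0$ for almost every $t<t_*$. Then \eqref{eq:entropy} gives $\Ent[f_0]=0$, and $\oD(f)=0$ almost everywhere in $(0,t_*)\times\R^3$. By Theorem \ref{thm:diss} (3), $f(t,x,\cdot)$ is a Fermi ball at almost every such point.

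Since $\Ent[f_0]=0$, the datum is a characteristic function. Hence
\[
|f(t)-f_0|=(f(t)-f_0)(1-2f_0),
\]
and weak-$*$ continuity gives $f(t)\to f_0$ in $L^1_\loc$ as $t\to0$. We can thus choose $t_k\to0$ such that, for almost every $x$, we have $\oD(f(t_k,x,\cdot))=0$ and $f(t_k,x,\cdot)\to f_0(x,\cdot)$ in $\X$. By lower semicontinuity, $\oD(f_0(x,\cdot))=0$. Theorem \ref{thm:diss} (3) shows that $f_0(x,\cdot)$ is a Fermi ball for almost every $x$.
\end{proof}

\appendix

\section{Details of the construction of the regularized solutions}\label{app:con}

In this appendix, we prove Proposition \ref{prop:reg}. Fix $\e$, and let $T=1/\e$ and $\mathcal W:=L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$ on $\R^6$. We use the theorem of J.-L.~Lions \cite[Theorem 10.9]{Bre11}: a linear uniformly parabolic equation in divergence form, with bounded measurable coefficients, source in $L^2_tH^{-1}$, and datum in $L^2$, has a unique solution in $\mathcal W\subset C_tL^2$.

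\medskip\noindent
{\bf Step 1. Frozen coefficients.}
Let $\mathcal C$ be the closed convex set of $g\in L^1((0,T)\times\R^6)$ such that $0\le g\le1$ and $\|g(t)\|_{L^1}\le\|f_0\|_{L^1}$ for almost every $t$. Given $g\in\mathcal C$, define $\bar a$, $\bar b$, $j^\e$ by \eqref{eq:coef} with $g$ in place of $f$. Then $\eta_\e*j^\e$ is bounded in $L^\infty_tL^2$. We solve the field equations in \eqref{eq:reg} with the unitary Maxwell group on $L^2$, which defines $K$.

We have $\bar a\ge0$, and $\bar a$, $\nabla_p\cdot\bar a$, $\bar b$, $K$ are bounded uniformly over $\mathcal C$. Consider the kinetic equation in \eqref{eq:reg} with these coefficients, and with $\bar bF$ replaced by $\bar b\,(f(1-f))_+$. This nonlinearity is globally Lipschitz and vanishes at $f=0$. Lions' theorem and a contraction in $C_tL^2$, with an exponential weight in time, give a unique solution $f=:\Phi(g)$. These solutions are bounded in $\mathcal W$ uniformly over $\mathcal C$.

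\medskip\noindent
{\bf Step 2. Pauli bound and moments.}
We test the equation with $\min\{f,0\}$ and with $(f-1)_+$. The transport terms integrate to zero, and the nonlinearity vanishes where these functions are nonzero. Hence their $L^2$ norms do not increase, and $0\le f\le1$. For $\varphi\in H^2(\R^6)$, we have
\begin{equation}\label{eq:mom}
\frac{\mathrm d}{\mathrm dt}\iint f\varphi=\iint f\big\{V_\e\cdot\nabla_x\varphi+K\cdot\nabla_p\varphi+\e\Delta_{x,p}\varphi+\nabla_p\cdot(\bar a\nabla_p\varphi)\big\}+\iint F\,\bar b\cdot\nabla_p\varphi .
\end{equation}
Let $Y:=(1+|x|^2+|p|^2)^{1/2}$ and $\varphi=Y^2e^{-\delta Y}$. Then $|\nabla\varphi|+|\nabla^2\varphi|\le C\varphi$ uniformly in $0<\delta\le1$. Gr\"onwall's inequality and the limit $\delta\to0$ give $\iint Y^2f\le C_\e$.

By a cutoff argument, \eqref{eq:mom} extends to all $\varphi\in W^{2,\infty}_\loc$ with $|\varphi|+|\nabla\varphi|+|\nabla^2\varphi|\le CY^2$. The choice $\varphi=1$ gives conservation of mass, so $\Phi(\mathcal C)\subset\mathcal C$.

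\medskip\noindent
{\bf Step 3. The fixed point.}
By the Aubin--Lions lemma and the moment bound, $\Phi(\mathcal C)$ is relatively compact in $L^1$. If $g_k\to g$ in $\mathcal C$, the coefficients converge boundedly and in $L^1_\loc$. Every limit point of $\Phi(g_k)$ therefore solves the problem for $g$, and equals $\Phi(g)$ by uniqueness. Thus $\Phi$ is continuous. Schauder's theorem gives a fixed point $f=f^\e$, which solves \eqref{eq:reg}.

\medskip\noindent
{\bf Step 4. Energy and spatial moment.}
Taking $\varphi=\varphi(x)$ in \eqref{eq:mom} gives the equation for $\rho^\e$. Next take $\varphi=\T_\e$. Since $\nabla\T_\e=p$ on the support of $a_\e$, the collision contribution at almost every $(t,x)$ is
\[
-\iint p\cdot a_\e(F_*\nabla f-F\nabla f_*)\rd p\rd p_*=-\frac12\iint z\cdot a_\e(F_*\nabla f-F\nabla f_*)\rd p\rd p_*=0 .
\]
The force contributes $\ch\int(\eta_\e*E)\cdot j^\e$. As $\eta_\e$ is even, this cancels the derivative of $\frac12\|(E,B)\|_{L^2}^2$. With \eqref{eq:T}, we obtain \eqref{eq:en-e}. Finally, $\varphi=|x|^2$ gives
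\[
\frac{\mathrm d}{\mathrm dt}\iint|x|^2f\le\iint\big(|x|^2+2\T_\e+6\e\big)f,
\]
which proves the first estimate in \eqref{eq:ent-e}.

\medskip\noindent
{\bf Step 5. Entropy.}
Define $s_\delta$ on $[0,1]$ by
\[
-s_\delta''(r)=\frac1{r+\delta}+\frac1{1-r+\delta},\qquad s_\delta(0)=s_\delta(1)=0 .
\]
As $\delta\downarrow0$, we have $0\le s_\delta\uparrow s$ and $-s_\delta''\uparrow1/F$. Testing with $s_\delta'(f)-s_\delta'(0)$ and using conservation of mass, we find
\[
\iint s_\delta(f(t))-\iint s_\delta(f_0)=-\int_0^t\!\!\iint s_\delta''(f)\big\{\e|\nabla_{x,p}f|^2+\bar a\nabla_pf\cdot\nabla_pf-F\,\bar b\cdot\nabla_pf\big\}.
\]
The left-hand side has a finite limit by \eqref{eq:s}. The last term on the right is dominated by $|\bar b||\nabla_pf|$. This is integrable, because $a_\e$ has compact support and hence $\bar b\in L^2$. The other two terms converge monotonically. Recall also that $\nabla f=0$ almost everywhere on $\{F=0\}$.

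In particular, $\int_0^f\sqrt{-s_\delta''}$ is bounded in $L^2_tH^1$, and it converges to $\phi=2\arcsin\sqrt f$. Thus $f(t,x,\cdot)$ is regular for almost every $(t,x)$. Since $\bar b=\int a_\e\nabla f_*\rd p_*$, symmetrization gives
\[
\int\big(\bar a\nabla_p\phi\cdot\nabla_p\phi-\bar b\cdot\nabla_pf\big)\rd p=\frac12\iint\chi(\e p)\chi(\e p_*)\,\omega_\e|q[f]|^2\rd p\rd p_*\ge\D_{1/\e}(f).
\]
This proves the second estimate in \eqref{eq:ent-e}. \qed

\section{Details of the averaging lemma}\label{app:avg}

In this appendix, we prove Lemma \ref{lem:avg}, omitting the superscript $\e$. For $\lambda>0$, let
\[
\mathcal R_\lambda h:=\int_0^\infty e^{-\lambda\sigma}\big(e^{\e\sigma\Delta_x}h\big)(t-\sigma,x-\sigma p,p)\rd\sigma .
\]
This is the Fourier multiplier in $(t,x)$ with symbol $(\lambda+\e|\xi|^2+i(\tau+p\cdot\xi))^{-1}$. Hence
\[
r:=\int g\psi\rd p=\lambda\int\psi\,\mathcal R_\lambda g\rd p+\sum_{|\alpha|\le2}\int\psi\,\mathcal R_\lambda\pa_p^\alpha G_\alpha\rd p=:r_1+r_2 .
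\]
For $k\ge1$, let $P_k$ be the Littlewood--Paley projection in $x$ onto $|\xi|\sim2^k$, and choose $\lambda=2^{3k/4}$.

\medskip\noindent
{\it Estimate of $r_1$.}
Since
\[
\int_{\BB_R}\frac{\lambda^2}{\lambda^2+(\tau+p\cdot\xi)^2}\rd p\le\frac{C_R\lambda}{|\xi|},
\]
the Cauchy--Schwarz inequality and Plancherel's theorem give $\|P_kr_1\|_{L^2}\le C2^{-k/8}$.

\medskip\noindent
{\it Estimate of $r_2$.}
We use the identity
\[
(\pa_{p_i}G)(t-\sigma,x-\sigma p,p)=(\pa_{p_i}+\sigma\pa_{x_i})\big[G(t-\sigma,x-\sigma p,p)\big]
\]
and integrate by parts in $p$. Bernstein's inequality and the $L^1$ contractivity of the heat semigroup give
\[
\|P_kr_2\|_{L^1}\le C\int_0^\infty e^{-\lambda\sigma}(1+2^k\sigma)^2\rd\sigma\le C2^{-k/4}.
\]

Thus $\sum_{k>N}P_kr\to0$ in $L^1+L^2$ as $N\to\infty$, uniformly in $\e$. For fixed $N$, the remaining low-frequency part is bounded in $W^{1,1}(\R^4)$: Bernstein's inequality controls its $x$-derivatives, and the equation integrated against $\psi$ controls its time derivative. Rellich's theorem gives the conclusion. \qed

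\end{document}
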